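\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Fn}{\mathcal{F}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\Out}{\mathcal{O}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Conjecture}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Maximisers of the second Robin eigenvalue]{Balls and spherical shells as maximisers of the second Robin eigenvalue with negative boundary parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the domain of given volume which maximises the second Robin eigenvalue, in every sufficiently large dimension~$d$ and for negative boundary parameters up to order~$d^{1/3}$ on the scale of the unit ball. The maximiser is unique up to translations. It is the ball until the parameter reaches an explicit threshold of order~$\log d$, and it is a spherical shell afterwards. No convexity, symmetry or topological restriction is placed on the competing domains.

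We also show that the ball fails to be a maximiser beyond this threshold in every dimension. In the plane the threshold agrees with the transition found numerically by Antunes, Freitas and Krej\v{c}i\v{r}\'{\i}k.

\bigskip
\begin{itemize}
\item[\textbf{Keywords:}] eigenvalue optimisation, Robin Laplacian, negative boundary parameter, spherical shell, Szeg\H{o}--Weinberger inequality
\item[\textbf{MSC (2020):}] 35P15, 49Q10
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

The classical isoperimetric inequalities for the Laplacian have the ball as their extremal domain. Under a volume constraint, it maximises the first non-trivial Neumann eigenvalue, by the work of Szeg\H{o} and Weinberger~\cite{Sz,We}, and also the first non-trivial Steklov eigenvalue, by that of Brock~\cite{Br}. Both are statements about the second of the eigenvalues $\lambda_1^\alpha(\Omega)<\lambda_2^\alpha(\Omega)\le\dots$ of the Robin problem
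\begin{equation}\label{robin}
\left\{
\begin{aligned}
-\Delta u&=\lambda u &\quad&\text{in }\Omega\,,\\
\frac{\partial u}{\partial\nu}+\alpha u&=0 &&\text{on }\partial\Omega\,,
\end{aligned}
\right.
\end{equation}
where $\Omega\subset\Real^d$, $d\ge2$, is a bounded Lipschitz domain with outer unit normal~$\nu$.

For negative~$\alpha$ the ball competes with the spherical shells $A_{R_1,R_2}:=B_{R_2}\setminus\overline{B_{R_1}}$. Bareket~\cite{Ba} conjectured that the ball maximises~$\lambda_1^\alpha$, but Freitas and Krej\v{c}i\v{r}\'{\i}k~\cite{FK} showed that shells do better when~$|\alpha|$ is large. The computations of Antunes, Freitas and Krej\v{c}i\v{r}\'{\i}k~\cite{AFK} then suggested the same picture for each of the first two eigenvalues: the ball is the maximiser up to a critical value of the parameter, at which a shell takes over. Maximisers exist in a relaxed sense~\cite{BC}. For~$\lambda_1^\alpha$, the ball is now known to be optimal at weak coupling in all dimensions~\cite{Nine}, and the exact range in which the disk is optimal has been found with computer assistance~\cite{DSZ}.

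For the second eigenvalue, Freitas and Laugesen~\cite[Thm.~A]{FL} answered \cite[Open Problem~4.41]{BFK} by proving that~$B_R$ is the unique maximiser among bounded Lipschitz domains of its volume whenever
\begin{equation}\label{FLrange}
0\le-\alpha R\le\frac{d+1}{d}\,.
\end{equation}
This contains the Neumann and Steklov inequalities above. They asked how far the range extends, and pointed to a shell as the possible next maximiser.

In this paper we establish the transition from balls to shells for~$\lambda_2^\alpha$ in high dimensions. For $k>0$ put
\begin{equation}\label{F}
F(r):=\Gamma\big(\tfrac d2+1\big)\Big(\frac{2}{kr}\Big)^{d/2}I_{d/2}(kr)\,,
\qquad
\beta_0=\beta_0(k):=1+\frac{F'(1)}{F(1)}\,,
\end{equation}
where~$I_{d/2}$ is a modified Bessel function. We shall see that the equation
\begin{equation}\label{threshold}
F(1)^2\,\big[k^2-\beta_0^2-(d-1)(\beta_0-1)\big]=\frac{d^2}{d-1}
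\end{equation}
has exactly one positive root~$k_d$, and we set $\beta_d^*:=\beta_0(k_d)$.

\begin{Theorem}\label{Thm.main}
There exists~$d_0$ with the following property. Let $d\ge d_0$, $R>0$ and $0<-\alpha R\le\frac12 d^{1/3}$. Then~$\lambda_2^\alpha$ has exactly one maximiser, up to translations, among bounded Lipschitz domains in~$\Real^d$ of volume~$|B_R|$. The maximiser is
\begin{enumerate}
\item[(i)] the ball~$B_R$ if $-\alpha R\le\beta_d^*$;
\item[(ii)] a spherical shell $A_{R_1,R_2}$ with $R_1>0$ if $-\alpha R>\beta_d^*$.
\end{enumerate}
\end{Theorem}

\noindent
The main difficulty lies in~(ii), which calls for an estimate that is valid for holes of arbitrary number and shape and is exact for the spherical one. As in~\cite{We,FL}, we use a vector-valued trial function and a centre of mass argument. We add to it a corrector adapted to the holes, which is the gradient of a potential, as in the Hashin--Shtrikman bounds~\cite{HS}. Because the trial field remains a gradient, its integral over the boundary of the holes can be estimated by a multiplier identity of Rellich--Morawetz type~\cite{Mo}. The outer boundary is treated by mass transportation.

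The threshold is an obstruction in every dimension.

\begin{Theorem}\label{Thm.fail}
Let $d\ge2$ and $-\alpha R>\beta_d^*$. Then $\lambda_2^\alpha(A_{R_1,R_2})>\lambda_2^\alpha(B_R)$ for every shell of volume~$|B_R|$ with sufficiently small $R_1>0$.
\end{Theorem}

\noindent
Numerically $\beta_2^*\approx3.614$. At unit area this is $\alpha\approx-6.405$, the value at which the transition was observed in~\cite[Sec.~5.1]{AFK}.

Finally, we describe the size of the threshold and of the optimal hole.

\begin{Proposition}\label{Prop.as}
As $d\to\infty$, we have $\beta_d^*=\log d-\log\log d+1+o(1)$. In case~\emph{(ii)} of Theorem~\ref{Thm.main}, uniformly in~$d$ and $\beta:=-\alpha R$,
\[
1-\Big(\frac{R_1}{R_2}\Big)^2=\frac{\log d+O(\log\beta)}{\beta}\,.
\]
\end{Proposition}

\noindent
Thus shells are optimal on all but a vanishing fraction of the range in Theorem~\ref{Thm.main}, and they are thin at its upper end. We have not computed~$d_0$. Our argument does not identify the maximisers in low dimensions, for stronger coupling, or for the first eigenvalue.

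\section{The second eigenvalue of balls and shells}

Throughout, $n:=d-1$, $\beta:=-\alpha$, $r:=|x|$ and $e_r:=x/r$. We use the scaling $\lambda_2^\alpha(t\Omega)=t^{-2}\lambda_2^{t\alpha}(\Omega)$ freely. The components of $\phi(r)e_r$ solve $\Delta u=k^2u$ when
\begin{equation}\label{ode}
\phi''+\frac nr\,\phi'=\Big(k^2+\frac n{r^2}\Big)\phi\,.
\end{equation}
The logarithmic derivative $q:=\phi'/\phi$ then satisfies
\begin{equation}\label{ric}
q'=k^2+\frac n{r^2}-q^2-\frac nr\,q\,.
\end{equation}

\subsection{The ball and the threshold}

The regular solution of~\eqref{ode} is $\phi_0(r):=rF(r)/F(1)$, and we write $q_0:=\phi_0'/\phi_0$. We have $F(r)=\prod_i(1+k^2r^2/j_i^2)$, where $j_i>d/2$ are the positive zeros of~$J_{d/2}$. Hence
\begin{equation}\label{q0}
rq_0=1+r^2\gamma(r)\,,\qquad
\gamma(r):=\sum_i\frac{2k^2}{j_i^2+k^2r^2}\,,\qquad
\gamma(0)=\frac{k^2}{d+2}\,.
\end{equation}
Here~$\gamma$ decreases and~$rq_0$ increases with~$r$. The map $k\mapsto\beta_0=q_0(1)$ is an increasing bijection of $(0,\infty)$ onto $(1,\infty)$, and $\lambda_2^{-\beta_0}(B_1)=-k^2$ (see~\cite{FL}).

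Differentiating~\eqref{q0} gives $q_0'(1)=\beta_0-2-\sum_i4k^4(j_i^2+k^2)^{-2}$, so that
\begin{equation}\label{q0prime}
\beta_0-2-8k^2\beta_0/d^2\le q_0'(1)\le\beta_0-2\,.
\end{equation}
Also $q_0'(1)\ge-\beta_0$, since~$rq_0$ increases. From~\eqref{ric} we deduce
\begin{equation}\label{kbounds}
(\beta_0-1)(n+\beta_0)\le k^2\le(\beta_0-1)(n+\beta_0+2)\,.
\end{equation}

The left-hand side of~\eqref{threshold} equals $F(1)^2q_0'(1)$. By~\eqref{ric},
\[
(r^n\phi_0^2q_0')'=nr^{n-3}\phi_0^2\,(rq_0-2)\,.
\]
Write $F(r)^2=\sum_{j\ge0}c_j(kr)^{2j}$, where $c_0=1$ and $c_j>0$. Integrating, we get
\[
F(1)^2q_0'(1)=-1+\sum_{j\ge2}\frac{n(j-1)}{n+2j}\,c_jk^{2j}\,.
\]
This increases strictly from~$-1$ to~$\infty$. So~$\beta_d^*$ is well defined, and
\begin{equation}\label{criterion}
\beta_0\le\beta_d^*
\quad\Longleftrightarrow\quad
q_0'(1)\le\frac{d^2}{nF(1)^2}\,.
\end{equation}
For $\beta_0\le2\log d$, formulae \eqref{q0}--\eqref{kbounds} give $q_0'(1)=\beta_0-2+o(1)$ and $\log F(1)^2=\int_0^12r\gamma\,\der r=\beta_0-1+o(1)$, uniformly as $d\to\infty$. Therefore $(\beta_d^*-2)e^{\beta_d^*-1}\sim d$, which proves the first statement of Proposition~\ref{Prop.as}.

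\subsection{Spherical shells}

Let $k>\beta>0$ and $0<a<1$, and let~$\phi$ be a non-trivial solution of~\eqref{ode} with $\phi'(a)=-\beta\phi(a)$. Wherever $q=-\beta$, equation~\eqref{ric} gives
\begin{equation}\label{N}
r^2q'=N(r):=n+n\beta r+(k^2-\beta^2)r^2>0\,.
\end{equation}
Consequently $-\beta\le q<q_0$ on $[a,\infty)$. In particular~$\phi$ has no zero there, and we normalise it by $\phi(1)=1$.

The difference $z:=q_0-q$ solves $z'=-(q+q_0+n/r)z$. On $[a,1]$ we have $q+q_0\ge(1-\beta)/r$, whence
\begin{equation}\label{z}
0<rz(r)\le(\beta_0+\beta)\,(a/r)^{n-\beta}\,,\qquad a\le r\le1\,.
\end{equation}
The Wronskian $r^n\phi\phi_0z$ is constant and equals~$z(1)$. So $\Lambda:=\phi(a)/\phi_0(a)$ satisfies
\[
\Lambda=1+z(1)\int_a^1\frac{\der r}{r^n\phi_0^2}\,,\qquad
z(1)=\Lambda\,a^n\phi_0(a)^2\,(q_0(a)+\beta)\,.
\]
As $a\to0$ with~$d$ fixed, these give $\Lambda=1+\Lambda(1/d+o(1))$. Hence, locally uniformly in~$k$ and~$\beta$,
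\begin{equation}\label{small}
\frac{\phi(a)}{a}\to\frac{d}{nF(1)}\,,\qquad
\frac{z(1)}{a^d}\to\frac{d}{nF(1)^2}\,.
\end{equation}

\begin{Lemma}\label{Lem.second}
Let $\rho>a$. If $q(\rho)=\beta$, then $\lambda_2^{-\beta}(A_{a,\rho})=-k^2$. If $q(\rho)>\beta$, then $\lambda_2^{-\beta}(A_{a,\rho})>-k^2$.
\end{Lemma}

\begin{proof}
Decompose the form $\int_{A_{a,\rho}}(|\nabla u|^2+k^2u^2)-\beta\int_{\partial A_{a,\rho}}u^2$ into spherical harmonics. In degree one, with radial part~$y$, it equals
\[
\int_a^\rho\phi^2\,\big((y/\phi)'\big)^2\,r^n\,\der r+(q(\rho)-\beta)\,\rho^ny(\rho)^2\,.
\]
In higher degrees it is larger. In degree zero it is positive on the hyperplane $y(\rho)=0$, because there
$\beta a^ny(a)^2\le2\beta\int|yy'|r^n\,\der r\le\int(y'^2+\beta^2y^2)r^n\,\der r$ and $k>\beta$.
By the minimax principle $\lambda_2\ge-k^2$, strictly if $q(\rho)>\beta$. If $q(\rho)=\beta$, then~$-k^2$ is an eigenvalue of multiplicity at least~$d$, so equality holds.
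\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.fail}]
Let $R=1$ and choose~$k$ with $\beta_0(k)=\beta>\beta_d^*$. Then $q_0'(1)>0$, so $k>\beta$ by~\eqref{ric}. With $\rho:=(1+a^d)^{1/d}$, formula~\eqref{small} yields
\[
q(\rho)-\beta=q_0(\rho)-q_0(1)-z(\rho)
=\frac{a^d}{d}\Big(q_0'(1)-\frac{d^2}{nF(1)^2}+o(1)\Big)\,.
\]
This is positive for small~$a$ by~\eqref{criterion}, and Lemma~\ref{Lem.second} applies.
\end{proof}

\subsection{Stationary configurations}

From now on we assume that
\begin{equation}\label{standing}
d\text{ is sufficiently large}\,,\qquad\beta>1\,,\qquad4\beta^3\le d\,.
\end{equation}
The letter~$C$ denotes absolute constants. A quantity is \emph{negligible} if its modulus is at most $d^Ce^{-n/\beta}$. Since $n/\beta\ge d^{2/3}$, such a quantity tends to zero as $d\to\infty$, uniformly in~$\beta$, even after multiplication by~$e^\beta$.

A \emph{stationary configuration} is a domain~$A$, together with~$a$, $k$ and~$\phi$, of one of the following two kinds.
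\begin{enumerate}
\item[(B)] $A=B_1$, $a=0$, $\phi=\phi_0$ and $\beta=\beta_0(k)\le\beta_d^*$.
\item[(S)] $A=A_{a,1}$, where $\beta\ge10$, $0<a\le1-4/\beta$ and $\beta\le\beta_0(k)\le\beta+\frac12$, the function~$\phi$ is as in the previous subsection, and
\begin{equation}\label{stationary}
q(1)=\beta\,,\qquad q'(1)=\Big(\frac{\phi(a)}a\Big)^2N(a)\,.
\end{equation}
\end{enumerate}
In both cases \eqref{kbounds} gives
\begin{equation}\label{k}
n(\beta-1)\le k^2\le n\beta\,,
\end{equation}
so that $k>\beta$ when $\beta\ge10$. In both cases $\lambda_2^{-\beta}(A)=-k^2$. Since $q\le q_0$, we have $\phi\ge\phi_0$ on $(a,1]$. Hence, by~\eqref{q0} and~\eqref{k},
\begin{equation}\label{profile}
-\beta r\le rq\le1+\beta r^2\,,\qquad
\phi\ge r^{\beta_0}\,,\qquad
(\phi/r)^2\ge e^{-\beta}
\qquad\text{on }(a,1]\,.
\end{equation}
In case~(S), estimate~\eqref{z} shows that
\begin{equation}\label{negl}
q_0-q\quad\text{and}\quad\phi/\phi_0-1\quad\text{are negligible on }[1-3/\beta,1]\,.
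\end{equation}
With~\eqref{q0prime}, this gives in both cases
\begin{equation}\label{mu}
\mu:=q'(1)=k^2+n-\beta^2-n\beta\in[\beta-3,\beta]\,.
\end{equation}
The second equation in~\eqref{stationary} has not been used in \eqref{k}--\eqref{mu}.

\begin{Lemma}\label{Lem.exist}
Let $\beta_d^*<\bar\beta\le\frac12d^{1/3}$. There is a stationary configuration of kind~\emph{(S)} with $\beta=\bar\beta\,(1-a^d)^{-1/d}$.
\end{Lemma}

\begin{proof}
As~$d$ is large, $\bar\beta>10$. For $0<a\le\bar a:=1-4/\bar\beta$ put $\beta:=\bar\beta(1-a^d)^{-1/d}$. Then~\eqref{standing} holds and $a\le1-4/\beta$.

By comparison in~\eqref{ric}, $q(1)$ is strictly increasing in~$k$. By~\eqref{z}, it is smaller than~$\beta$ when $\beta_0(k)=\beta$ and larger than~$\beta$ when $\beta_0(k)=\beta+\frac12$. So there is a unique intermediate~$k$ with $q(1)=\beta$. It depends continuously on~$a$, and $\beta_0(k)\to\bar\beta$ as $a\to0$.

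Consider the continuous function $a\mapsto q'(1)-(\phi(a)/a)^2N(a)$. Its limit at~$0$ is positive, by~\eqref{small} and~\eqref{criterion}. At~$\bar a$ it is at most $\beta-n/C<0$, by~\eqref{profile} and~\eqref{mu}. It therefore has a zero.
\end{proof}

In the next two sections we fix a stationary configuration and a bounded Lipschitz domain~$\Omega$ with $|\Omega|=|A|$, in an arbitrary position. Put
\[
s:=1-1/\beta\,,\qquad\ell(r):=\beta\,(r-s)_+\,.
\]
We extend~$\phi$ by $\phi(r):=\phi(a)r/a$ for $r<a$ and $\phi(r):=\ell(r)$ for $r>1$. Then $\Phi:=\phi(r)e_r$ is a Lipschitz gradient field on~$\Real^d$. For vector fields~$\Psi$ we write
\[
\En(\Psi):=|D\Psi|^2+k^2|\Psi|^2\,,\qquad
Q_\Omega[\Psi]:=\int_\Omega\En(\Psi)-\beta\int_{\partial\Omega}|\Psi|^2\,,
\]
so that $Q_A[\Phi]=0$. The difference between~$\Omega$ and~$A$ inside~$B_s$ is recorded by
\begin{equation}\label{g}
g:=1_{B_s\setminus\Omega}-1_{B_a}\,,\qquad m:=\frac1{|B_1|}\int g\,.
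\end{equation}
Note that $g\le0$ for $r<a$, that $g\ge0$ for $r>a$, and that $|m|\le s^d$ is negligible.

\section{The outer boundary}

\subsection{A weighted isoperimetric inequality}

The next lemma is related to the inequalities of~\cite{BBMP}, but it contains a bulk remainder which we shall need. Its proof follows the transport proof of the isoperimetric inequality (see, for example,~\cite{FMP}).

\begin{Lemma}\label{Lem.iso}
Let $w:=(r-s)_+^2$ and define~$\rho$ by $|B_\rho|=|\Omega\cup B_s|$. Then
\[
\int_{\partial\Omega}w-\int_{\partial B_\rho}w\ge\frac d\rho\Big(\int_\Omega w-\int_{B_\rho}w\Big)\,.
\]
\end{Lemma}

\begin{proof}
Let $E:=\Omega\cup B_s$. By the theorems of Brenier and McCann~\cite{Bre,Mc}, there is a measure-preserving map $T:E\to B_\rho$ which is the gradient of a convex $\rho$-Lipschitz function on~$\Real^d$, and whose pointwise Jacobian equals~$1$ almost everywhere in~$E$. Its inverse~$S$ is likewise the gradient of a convex Lipschitz function, with Jacobian~$1$ in~$B_\rho$. By the arithmetic-geometric mean inequality, the non-negative measures $\dv T$ and $\dv S$ dominate $d\,1_E$ and $d\,1_{B_\rho}$, respectively.

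Mollifying~$T$ and applying the divergence theorem to~$wT$ in~$\Omega$, we obtain
\begin{equation}\label{iso1}
\rho\int_{\partial\Omega}w\ge d\int_\Omega w+\int_E\nabla w\cdot T\,.
\end{equation}
Next,
\[
\int_Ex\cdot T=\int_{B_\rho}x\cdot S=\frac12\int_{B_\rho}(\rho^2-r^2)\dv S\ge\frac d2\int_{B_\rho}(\rho^2-r^2)=\int_{B_\rho}r^2\,.
\]
Since~$E$ and~$B_\rho$ contain~$B_s$ and have the same volume, it follows that
\begin{equation}\label{iso2}
\int_E|T-x|^2\le\int_Er^2-\int_{B_\rho}r^2=\int_E(r^2-s^2)_+-\int_{B_\rho}(r^2-s^2)_+\,.
\end{equation}
The Hessian of~$w$ is at most twice the identity, and $x\cdot\nabla w-w=(r^2-s^2)_+$. Taylor's formula therefore gives
\[
\nabla w(x)\cdot T\ge w(T)+(r^2-s^2)_+-|T-x|^2\,.
\]
Integrating and using~\eqref{iso2}, we find
\[
\int_E\nabla w\cdot T\ge\int_{B_\rho}x\cdot\nabla w=\rho\int_{\partial B_\rho}w-d\int_{B_\rho}w\,.
\]
Together with~\eqref{iso1}, this is the claim.
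\end{proof}

\subsection{The outer estimate}

Define
\[
\Out(\Omega):=\int_{\Omega\setminus B_s}\En(\Phi)-\beta\int_{\partial\Omega}\ell^2\,.
\]

\begin{Proposition}\label{Prop.out}
We have
\[
\Out(\Omega)-\Out(A)\le\mu\int g+d^C|B_1|\,m^2\,,
\]
with strict inequality if $|\Omega\setminus B_1|>0$.
\end{Proposition}

\begin{proof}
In Lemma~\ref{Lem.iso} we have $\rho^d=1+m$, so $\rho-1$ is negligible and $\tilde d:=d/\rho$ lies in $[n,d+1]$. Put
\[
e(r):=\En(\Phi)=\phi'^2+\Big(k^2+\frac n{r^2}\Big)\phi^2\,,\qquad
G(r):=e(r)-\beta\tilde d\,\ell(r)^2\,.
\]
We claim that
\begin{equation}\label{G}
G\ge G(1)\ \text{ on }[s,1]\,,\qquad G<G(1)\ \text{ on }(1,\infty)\,.
\end{equation}

For $r>1$ we have $G=\beta^2+\ell^2(n/r^2-\kappa)$, where $\kappa:=\beta\tilde d-k^2$. By~\eqref{mu}, $n-\kappa\le\mu+\beta^2\le2\beta^2$. Since $\ell\ge r$,
\[
G'\le2\ell\,\Big[\frac{(\beta-1)n}{r^2}-\beta\kappa\Big]\le2\ell\,\big[\beta(n-\kappa)-n\big]\le2\ell\,(2\beta^3-n)<0\,.
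\]

On $[s,1]$ consider
\[
\tilde G(r):=\frac{G(r)-G(1)}{1-r}=\frac{e(r)-e(1)}{1-r}+\beta^2\tilde d\,(1+\ell)\,.
\]
If $\phi=\phi_0$, then $e=\frac12\Delta(\phi_0^2)$ is a power series in~$r$ with non-negative coefficients, so~$\tilde G$ is concave. In case~(S), replacing~$\phi$ by~$\phi_0$ changes~$e'$ by a negligible amount, by~\eqref{negl} and~\eqref{ric}. So~$\tilde G$ is concave up to a negligible error, and it suffices to show that $\tilde G\ge1$ at both endpoints. We compute
\[
e(1)=\mu+2\beta^2+n\beta\,,\qquad e'(1-)=4\beta(\mu+\beta^2)+2n\beta^2-2n\,.
\]
Moreover, $e(s)\ge ns^{2(\beta_0-1)}\ge n/C$ by~\eqref{profile}. Hence
\[
\tilde G(1)\ge2n-4\beta^3-4\beta^2\ge1\,,\qquad
\tilde G(s)\ge\beta\,(n/C-3\beta^2)\ge1\,,
\]
and~\eqref{G} follows.

The sets $\Omega\setminus B_s$ and $B_\rho\setminus B_s$ have equal volumes. Lemma~\ref{Lem.iso} and~\eqref{G} thus give
\begin{align*}
\Out(\Omega)-\Out(B_\rho)
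&\le\int_{\Omega\setminus B_s}(G-G(1))-\int_{B_\rho\setminus B_s}(G-G(1))\\
&\le-\int_{\Omega\setminus B_1}|G-G(1)|+\int_{B_\rho\triangle B_1}|G-G(1)|\,.
\end{align*}
The last integral is at most $d^C|B_1|m^2$. Finally, the derivative of $\Out(B_r)$ with respect to~$|B_r|$ is $e-2\beta^2\ell-n\beta\ell^2/r$. This equals~$\mu$ at $r=1$ and is $d^C$-Lipschitz between~$1$ and~$\rho$. Therefore $\Out(B_\rho)-\Out(B_1)\le\mu|B_1|m+d^C|B_1|m^2$. It remains to note that $\Out(B_1)=\Out(A)$.
\end{proof}

\section{Holes of arbitrary shape}

In this section $\beta\ge10$. Put
\[
r_1:=1-3/\beta\,,\qquad r_2:=1-2/\beta\,,\qquad U:=B_{r_2}\,,\qquad H:=U\setminus\Omega\,.
\]
Norms are those of~$L^2(U)$. By~\eqref{q0}, \eqref{profile} and~\eqref{negl},
\begin{equation}\label{layer}
\phi'\ge0\quad\text{and}\quad1/C\le\phi\le1\qquad\text{on }[r_1,1]\,.
\end{equation}

\subsection{The boundary term for gradient fields}

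Decompose a field as $\Psi=\Psi_re_r+\Psi_\tau$ with $\Psi_\tau\perp e_r$, and set
\[
Z(\Psi):=2\Psi_r\Psi-|\Psi|^2e_r\,,\qquad\text{so that}\qquad|Z(\Psi)|=|\Psi|^2\,.
\]
If $\Psi\in W^{1,2}_{\rm loc}$, then $Z(\Psi)\in W^{1,1}_{\rm loc}$ by Hardy's inequality. If in addition~$\Psi$ is a gradient, the symmetry of~$D\Psi$ gives $\Psi\cdot\nabla\Psi_r=\Psi\cdot\partial_r\Psi+|\Psi_\tau|^2/r$. Hence
\begin{equation}\label{divZ}
\dv Z(\Psi)=2\Psi_r\dv\Psi-M(\Psi)\,,\qquad
M(\Psi):=\frac{n\Psi_r^2+(n-2)|\Psi_\tau|^2}{r}\,.
\end{equation}
The derivatives of~$\Psi$ enter only through its divergence, which we are free to prescribe. We shall use the quadratic form
\begin{equation}\label{Fn}
\Fn(\Psi):=\frac{(\dv\Psi)^2}{d}+k^2|\Psi|^2+\beta\dv Z(\Psi)\le\En(\Psi)+\beta\dv Z(\Psi)\,.
\end{equation}
Equality holds for $\Psi=\Phi$ in~$B_a$, where~$D\Phi$ is a multiple of the identity.

Define the radial functions
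\[
\xi:=\frac{\dv\Phi}{d}+\beta\phi\,,\qquad
f:=\begin{cases}\xi\,,&r<a\,,\\ d\xi/n\,,&r>a\,,\end{cases}
\qquad
v:=\begin{cases}0\,,&r<a\,,\\ r(q+\beta)\,,&r>a\,.\end{cases}
\]
The function~$v$ is Lipschitz. By \eqref{ric}, \eqref{k} and~\eqref{profile}, on $(0,1]$ we have
\begin{equation}\label{v}
f=\frac\phi r\Big(1+\beta r+\frac vn\Big)\,,\qquad
0\le v\le1+2\beta r\,,\qquad
|rv'|\le Cn(1+\beta r)\,.
\end{equation}
In particular $0<f\le C\beta\phi/r$. The cost of altering the hole will be measured by
\[
h:=\begin{cases}
\xi f+\operatorname{sgn}(r-a)\,\big(\Fn(\Phi)-\mu\big)\,,&0<r<r_2\,,\\
(k^2-\beta^2)\phi^2-\mu\,,&r_2\le r<s\,.
\end{cases}
\]

\begin{Lemma}\label{Lem.h}
Let $J(r):=\big|\int_a^r(\phi(t)/t)^2\,\der t\big|$. Then $h\ge n\beta J$ on $(0,r_2)$, and $h\ge n\beta/C$ on $(r_1,s)$.
\end{Lemma}

\begin{proof}
For $r<a$ put $\sigma:=\phi(a)/a$. Then
\[
\xi=\sigma(1+\beta r)\,,\qquad\Fn(\Phi)=\sigma^2\big(d+k^2r^2+(d+1)\beta r\big)\,,
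\]
so $\Fn(\Phi)-\xi^2=\sigma^2N(r)$. By~\eqref{stationary}, $h=\sigma^2(N(a)-N(r))\ge n\beta\sigma^2(a-r)$.

For $a<r<r_2$ we have $nf=\phi'+n\phi/r+d\beta\phi$, and
\begin{equation}\label{hout}
h=nf^2+\Big(k^2-d\beta^2-\frac{n\beta}{r}\Big)\phi^2-\mu\,.
\end{equation}
Equation~\eqref{ode} gives $nf'=k^2\phi+d\beta\phi'$, and consequently
\[
h'=2\,(f+\phi')(k^2\phi+\beta\phi')+n\beta\,\frac{\phi^2}{r^2}\,.
\]
Both factors in the first term are positive, since $f+\phi'=(\phi/r)(1+dv/n)$, $\phi'\ge-\beta\phi$ and $k>\beta$. In case~(S) we have $h(a+)=\sigma^2N(a)-\mu=0$. In case~(B) we have $h(0+)=d^2/(nF(1)^2)-\mu\ge0$ by~\eqref{criterion}. This proves the first claim.

On $(r_1,r_2)$, \eqref{layer} gives $nf^2\ge(2d\beta/r+d\beta^2)\phi^2$. The second claim now follows from \eqref{hout}, \eqref{k}, \eqref{mu} and~\eqref{layer}.
\end{proof}

\subsection{The corrector}

Let~$\Pi$ be the orthogonal projection of~$fg$ onto the harmonic functions in~$L^2(U)$. On $W_0^{2,2}(U)$ we have $\|D^2p\|=\|\Delta p\|$, and~$\Delta$ maps this space isomorphically onto the orthogonal complement of the harmonic functions. So there is a unique $p\in W^{2,2}_0(U)$ with
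\begin{equation}\label{p}
\Delta p=fg-\Pi\,.
\end{equation}
The \emph{corrector} is $\chi:=\nabla p$, extended by zero. It vanishes when $\Omega=A$.

\begin{Lemma}\label{Lem.chi}
We have
\[
n\int_U\frac{|\chi|^2}{r}+\|\Pi\|^2\le\frac{C\beta}{n}\int_U|g|\,h\,.
\]
\end{Lemma}

\begin{proof}
For unit vectors~$\theta$ let $\Xi(r\theta):=r^{-n}\int_0^r(fg)(t\theta)\,t^n\,\der t$, so that $\dv(\Xi e_r)=fg$ in~$U$. We first estimate $K:=\int_U\Xi^2/r$.

At the cost of a factor~$2$, the parts of~$g$ in $r<a$ and in $r>a$ may be treated separately. For each part, integration by parts along a ray gives
\[
n\int_0^{r_2}\Xi^2\,r^{n-1}\,\der r\le2\iint_{t<r<r_2}|fg|(r\theta)\,|fg|(t\theta)\,t^n\,\der t\,\der r\,.
\]
For the inner part, $f\le C\beta\phi(a)/a$. Integrating first in~$r$, we obtain the bound $C\beta^2\int|g|J\,t^n\,\der t$. For the outer part, \eqref{profile} gives $\phi(r)/r\le(r/t)^\beta\phi(t)/t$, and so
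\[
f(r)f(t)\,(t/r)^n\le C\beta^2(\phi(t)/t)^2\,.
\]
Integrating first in~$t$, we obtain the same bound. By Lemma~\ref{Lem.h},
\begin{equation}\label{K}
K\le\frac{C\beta^2}{n}\int_U|g|J\le\frac{C\beta}{n^2}\int_U|g|\,h\,.
\end{equation}

Next we estimate~$\Pi$. Every harmonic polynomial~$P$ satisfies $\|(r_2-r)\partial_rP\|\le\|P\|$. Indeed, by orthogonality and scaling this reduces to
\[
j^2\int_0^1(1-r)^2r^{2j+d-3}\,\der r=\frac{2j^2}{(2j+d-2)(2j+d-1)(2j+d)}\le\frac1{2j+d}\,.
\]
With $\eta:=\min\{1,\beta(r_2-r)\}$ we thus have $\|\partial_r(\eta P)\|\le2\beta\|P\|$, and
\[
\int_UfgP=-\int_U\Xi\,\partial_r(\eta P)+\int_U(1-\eta)fgP\,.
\]
Harmonic polynomials are dense among the harmonic functions in~$L^2(U)$. Moreover, $1-\eta$ vanishes for $r<r_1$, while $f^2\le C\beta^2\le C\beta h/n$ for $r>r_1$. Using also $\beta^2\le n$, we get
\begin{equation}\label{Pi}
\|\Pi\|^2\le8\beta^2K+2\|(1-\eta)fg\|^2\le\frac{C\beta}{n}\int_U|g|\,h\,.
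\end{equation}

Finally, we test~\eqref{p} with~$p/r$, which is admissible by the Hardy and Rellich inequalities:
\[
\int_U\frac{|\chi|^2}{r}+\frac{d-3}{2}\int_U\frac{p^2}{r^3}
=\int_U\frac{\Xi\chi_r}{r}-\int_U\frac{\Xi p}{r^2}+\int_U\frac{\Pi p}{r}\,.
\]
Young's inequality gives $\int_U|\chi|^2/r\le CK+C\|\Pi\|^2/n$. We conclude by~\eqref{K} and~\eqref{Pi}.
\end{proof}

\subsection{The inner estimate}

Let $\Psi:=\Phi+\chi$ and $\vartheta(r):=\min\{1,\beta(s-r)_+\}$, and define
\[
\In(\Omega):=\int_{B_s}\En(\Psi)-\int_{B_s\setminus\Omega}\Big[\En(\Psi)+\beta\dv\big(\vartheta Z(\Psi)\big)\Big]\,.
\]

\begin{Proposition}\label{Prop.in}
We have
\begin{equation}\label{inner}
\In(\Omega)-\In(A)\le-\mu\int g-\frac12\int_{B_s}|g|\,h\,.
\end{equation}
\end{Proposition}

\begin{proof}
For $r_2<r<s$ we have $\Psi=\Phi$ and $\dv(\vartheta\phi^2e_r)\ge-\beta\phi^2$ by~\eqref{layer}. So this region contributes at most $-\int_{B_s\setminus U}(\mu g+|g|h)$ to the left-hand side.

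Let~$X$ be the contribution of~$U$. We use the same letters for quadratic forms and their polarisations. By~\eqref{ode} and the boundary condition at $r=a$,
\[
\int_{U\setminus B_a}\En(\Phi,\chi)=\beta\int_{\partial B_a}\phi\,\chi_r=\beta\int_{B_a}\dv Z(\Phi,\chi)\,.
\]
Hence $\int_U\En(\Phi,\chi)=\int_{B_a}\Fn(\Phi,\chi)$, where both sides vanish in case~(B). Using~\eqref{Fn} on~$H$ and expanding, we get
\begin{equation}\label{X}
X\le\int_U\En(\chi)-\int_H\Fn(\chi)-2\int_Ug\,\Fn(\Phi,\chi)-\int_Ug\,\Fn(\Phi)\,.
\end{equation}
Here $\|D\chi\|=\|\dv\chi\|$, and~\eqref{divZ} gives
\[
\Fn(\Phi,\chi)=\xi\dv\chi+(k^2\phi+\beta\phi')\,\chi_r\,.
\]
We sort the terms of~\eqref{X} which involve~$\chi$ into three groups.

The first group contains $\dv\chi$ only. By the definition of~$f$ we have $(1-1_H/d)fg=\xi g$. Completing the square and using~\eqref{p},
\[
X_1:=\int_U\Big[\Big(1-\frac{1_H}{d}\Big)(\dv\chi)^2-2\xi g\dv\chi\Big]
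\le\|\Pi\|^2-\int_U\xi f\,|g|\,.
\]

The second group contains no derivatives. By~\eqref{k},
\[
X_2:=k^2\int_{U\setminus H}|\chi|^2+\beta\int_HM(\chi)\le n\beta\int_U\frac{|\chi|^2}{r}\,.
\]

The third group is
\begin{align*}
X_3&:=-2\beta\int_H\chi_r\dv\chi-2\int_Ug\,(k^2\phi+\beta\phi')\,\chi_r\\
&\phantom{:}=-2\int_Ub\,\chi_r\,(\dv\chi+\Pi)+2\beta\int_H\chi_r\Pi\,,
\end{align*}
where
\[
b:=\frac{k^2\phi+\beta\phi'}{f}+\beta\,1_{\{r>a\}}=\frac{k^2r+\beta+d\beta v/n}{1+\beta r+v/n}\,.
\]
The last expression shows that~$b$ is Lipschitz, also across $r=a$. By~\eqref{k} and~\eqref{v}, $0<b\le Cn$ and $|rb'|\le Cn\beta$. Since $\int_U\dv(bZ(\chi))=0$, identity~\eqref{divZ} yields
\[
2\int_Ub\,\chi_r\dv\chi\ge\int_U\big[(n-2)b-Cn\beta\big]\frac{|\chi|^2}{r}\,.
\]
We also have
\[
2b|\chi||\Pi|\le(n-2)\,b\,\frac{|\chi|^2}{r}+C\,\Pi^2\,,\qquad
2\beta|\chi||\Pi|\le n\beta\,\frac{|\chi|^2}{r}+\Pi^2\,.
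\]
Therefore $X_3\le Cn\beta\int_U|\chi|^2/r+C\|\Pi\|^2$.

Summing up, recalling the definition of~$h$ and applying Lemma~\ref{Lem.chi}, we arrive at
\[
X\le-\mu\int_Ug-\Big(1-\frac{C\beta^2}{n}\Big)\int_U|g|\,h\,.
\]
By~\eqref{standing}, $C\beta^2/n\le\frac12$.
\end{proof}

\section{Fixed volume: balls and shells maximise the second eigenvalue}

\subsection{The trial field}

If $\beta<10$, then we are in case~(B) and no corrector is needed. We then put $\chi:=0$, $\Psi:=\Phi$, $\vartheta:=0$ and $h:=\En(\Phi)-\mu$, and keep the definition of~$\In$. By~\eqref{profile}, $h\ge ne^{-10}-10\ge1$, so~\eqref{inner} holds trivially.

\begin{Proposition}\label{Prop.Q}
For every stationary configuration and every bounded Lipschitz domain $\Omega\ne A$ with $|\Omega|=|A|$, we have $Q_\Omega[\Psi]<0$.
\end{Proposition}

\begin{proof}
By~\eqref{profile} and~\eqref{negl}, or by the power series of~$\phi_0$ in case~(B), the function~$\phi$ is convex on $[s,1]$. Indeed, in case~(S), $\phi''-\phi_0''$ is negligible there, while the power series gives $\phi_0''\ge(q_0-1/r)\phi_0/r\ge1/C$. Since~$\ell$ is the tangent to~$\phi$ at $r=1$, we have $\phi\ge\ell$ for $r\ge s$.

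On $\partial\Omega\setminus B_s$ we use $|\Psi|^2=\phi^2\ge\ell^2$, and on $\partial\Omega\cap B_s$ we use $|\Psi|^2\ge-\vartheta Z(\Psi)\cdot\nu$. As $\vartheta Z(\Psi)$ is supported in~$\overline{B_s}$, the divergence theorem gives
\[
\int_{\partial\Omega}|\Psi|^2\ge\int_{\partial\Omega}\ell^2+\int_{B_s\setminus\Omega}\dv\big(\vartheta Z(\Psi)\big)\,.
\]
Hence $Q_\Omega[\Psi]\le\In(\Omega)+\Out(\Omega)$. For~$A$ itself equality holds, so $\In(A)+\Out(A)=0$. Adding~\eqref{inner} and Proposition~\ref{Prop.out}, we find that the terms linear in~$g$ cancel:
\begin{equation}\label{sum}
Q_\Omega[\Psi]\le-\frac12\int_{B_s}|g|\,h+d^C|B_1|\,m^2\,.
\end{equation}
The inequality is strict if $|\Omega\setminus B_1|>0$.

By Lemma~\ref{Lem.h} and~\eqref{profile}, $h\ge e^{-\beta}|r-a|$ in~$B_s$, and this also holds for $\beta<10$. The integral of~$|g|$ over each sphere centred at the origin is at most~$|\partial B_s|$. Rearranging in the radial variable, we obtain $\big(\int|g|\big)^2\le4|\partial B_s|\int|g||r-a|$. Thus
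\[
|B_1|\,m^2\le4d\,e^{\beta-n/\beta}\int_{B_s}|g|\,h\,.
\]
So the right-hand side of~\eqref{sum} is at most $-\frac14\int_{B_s}|g|h$. It follows that $Q_\Omega[\Psi]<0$ unless $g=0$ almost everywhere and $|\Omega\setminus B_1|=0$. In the latter case the volume constraint forces $|\Omega\triangle A|=0$, and then $\Omega=A$ because both sets are Lipschitz.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm.main}}

For $-\alpha R\le1$ the theorem is contained in the result of~\cite{FL} quoted in~\eqref{FLrange}. Otherwise we rescale the problem. If $1<-\alpha R\le\beta_d^*$, we divide lengths by~$R$ and take the configuration~(B). If $-\alpha R>\beta_d^*$, we apply Lemma~\ref{Lem.exist} with $\bar\beta=-\alpha R$ and divide lengths by $R(1-a^d)^{-1/d}$. In either case it remains to prove that
\[
\lambda_2^{-\beta}(\Omega)<-k^2=\lambda_2^{-\beta}(A)
\]
whenever $|\Omega|=|A|$ and~$\Omega$ is not a translate of~$A$.

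For $y\in\Real^d$ let~$\chi_y$ be the corrector of $\Omega-y$, and put $\Psi_y(x):=(\Phi+\chi_y)(x-y)$. Let $u_1>0$ be a first eigenfunction of~\eqref{robin}, and consider
\[
V(y):=\int_\Omega u_1\Psi_y\in\Real^d\,.
\]
The function~$g$ associated with $\Omega-y$ depends continuously on~$y$ in~$L^2$, and $g\mapsto\chi$ is a bounded linear map. So~$V$ is continuous. For large~$|y|$ we have $\Psi_y(x)=\Phi(x-y)$ on~$\Omega$, and therefore $V(y)\cdot y<0$. By Brouwer's theorem, $V(y)=0$ for some~$y$.

For this~$y$ every component of~$\Psi_y$ is orthogonal to~$u_1$. The variational characterisation of the second eigenvalue and Proposition~\ref{Prop.Q}, applied to $\Omega-y$, give
\[
\big(\lambda_2^{-\beta}(\Omega)+k^2\big)\int_\Omega|\Psi_y|^2\le Q_\Omega[\Psi_y]<0\,.
\]
This proves the theorem.
\hfill\qed

\subsection{Comments on Theorem~\ref{Thm.main}}

\subsubsection{The size of the optimal hole}
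In case~(S), estimate~\eqref{z} gives $1\le\phi(a)/\phi_0(a)\le C$. By~\eqref{q0} and~\eqref{k}, $\beta-1\le\gamma\le\beta$ on $[0,1]$. Hence
\[
\log\Big(\frac{a}{\phi(a)}\Big)^2=\int_a^12r\gamma\,\der r+O(1)=\beta(1-a^2)+O(1)\,.
\]
By~\eqref{stationary}, the left-hand side equals $\log(N(a)/\mu)$. Since $n\le N(a)\le Cn\beta$, this is $\log d+O(\log\beta)$ by~\eqref{mu}. As $a=R_1/R_2$ and~$\beta$ differs negligibly from~$-\alpha R$, the proof of Proposition~\ref{Prop.as} is complete.

\subsubsection{The role of the dimension}
The estimate for the holes needs~$\beta^2/d$ to be small. The more restrictive exponent~$1/3$ comes from the outer boundary, through~\eqref{G}. We have no reason to regard it as optimal.

\subsubsection{Three dimensions}
A numerical evaluation of~\eqref{threshold} gives $\beta_3^*\approx3.395$, that is, $\alpha\approx-5.47$ at unit volume. By Theorem~\ref{Thm.fail}, the ball thus loses to a shell slightly before the values $-5.6637$ and $-5.5857$ reported in~\cite{AFK} and~\cite{FL}. No numerical values are used in the proofs.

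\subsection{A conjecture}

Theorems~\ref{Thm.main} and~\ref{Thm.fail}, together with the planar computations of~\cite{AFK}, suggest that the restriction on the dimension can be removed near the transition.

\begin{Conjecture}
In every dimension $d\ge2$, the ball~$B_R$ maximises~$\lambda_2^\alpha$ among domains of its volume for $0\le-\alpha R\le\beta_d^*$, and a spherical shell does so for~$-\alpha R$ in an interval immediately to the right of~$\beta_d^*$.
\end{Conjecture}

\end{document}
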